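\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the mode stability of a self-similar wave map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costin, Donninger and Xia that the
Shatah-Turok-Spergel wave map is mode stable. A single induction on the Taylor
coefficients of a mode covers all values of the spectral parameter in question.
No supersymmetric transformation, approximate solution or computer algebra is needed.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Wave maps $U:\RR^{1,3}\to\mathbb{S}^3$, the fields of the SU(2) sigma model,
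are the critical points of the action $\int\langle\partial^\mu U,\partial_\mu U\rangle$.
A \emph{co-rotational} map $U(t,r\omega)=(\omega\sin\psi(t,r),\cos\psi(t,r))$,
$\omega\in\mathbb{S}^2$, is a wave map when
\begin{equation}\label{eq:wm}
\psi_{tt}-\psi_{rr}-\frac{2}{r}\psi_r+\frac{\sin(2\psi)}{r^2}=0 .
\end{equation}
Smooth solutions of this equation can break down in finite time. The basic example,
due to Shatah \cite{Sha88} and, in explicit form, to Turok and Spergel \cite{TurSpe90}, is
\[ \psi^T(t,r)=2\arctan\left(\frac{r}{T-t}\right). \]
The simulations in \cite{BizChmTab00} indicate that it is the generic blowup profile.

\subsection{Mode stability}
Put $\tau=-\log(T-t)$ and $\rho=r/(T-t)$, so that the past lightcone of the singularity
is $0\leq\rho\leq 1$. A function $e^{\lambda\tau}u(\rho)$, $\lambda\in\CC$, solves the
linearization of Eq.~\eqref{eq:wm} at $\psi^T$ if and only if
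\begin{equation}\label{eq:spec}
-(1-\rho^2)u''-2\frac{1-\rho^2}{\rho}u'+2\lambda\rho u'+\lambda(\lambda+1)u
+\frac{V(\rho)}{\rho^2}u=0,
\qquad V(\rho)=\frac{2(1-6\rho^2+\rho^4)}{(1+\rho^2)^2}.
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if Eq.~\eqref{eq:spec} has a nontrivial solution
$u\in C^\infty[0,1]$. Varying $T$ produces the eigenvalue $\lambda=1$, with the
\emph{symmetry mode} $u=2\rho/(1+\rho^2)$. \emph{Mode stability} is the statement that
there is no other eigenvalue with $\Re\lambda\geq0$. By the work of Donninger \cite{Don11}
and Donninger, Sch\"orkhuber and Aichelburg \cite{DonSchAic12}, it implies that the blowup
is nonlinearly stable under co-rotational perturbations.

\subsection{Known results}
Bizo\'n \cite{Biz05} reduced Eq.~\eqref{eq:spec} to a three-term recurrence and computed
the eigenvalues numerically from the associated continued fraction. Eigenvalues in $(0,1)$
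were ruled out in \cite{DonAic08}, and eigenvalues $\lambda\neq1$ with
$\Re\lambda\geq\frac12$ in \cite{DonSchAic12}. Costin, Donninger and Xia \cite{CosDonXia16}
completed the proof of mode stability. They divided the remaining strip into several regions
and treated the bounded ones by extensive computations in exact arithmetic.

The shortest earlier proof known to us is that of Costin, Donninger and Glogi\'c
\cite[\S5]{CosDonGlo17}. It follows the quasi-solution method of \cite{CosDonGloHua16} and
is explained in detail in \cite{Don23}. One first removes the eigenvalue $1$ by passing to a
supersymmetric partner equation. By Poincar\'e's theorem on difference equations, the ratio
of consecutive Taylor coefficients for the new equation has two possible limits. To decide
between them, the ratio is compared with the fitted expression
\[ \frac{\lambda^2}{8n^2+33n+28}+\frac{5\lambda}{5n+16}+\frac{5n+6}{5n+13}. \]
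The comparison needs bounds on three rational functions. One locates their poles, moves to
the imaginary axis by the Phragm\'en-Lindel\"of principle, and checks the signs of the
coefficients of the resulting polynomials. The quasi-solution method also underlies the recent
results without symmetry assumptions \cite{WeiKocDon25,DonMos26}.

\subsection{Content of the paper}
We give a new proof of the main theorem of \cite{CosDonXia16}.

\begin{Theorem}\label{thm:main}
If $\Re\lambda\geq0$ and $\lambda\neq1$, then Eq.~\eqref{eq:spec} has no nontrivial
solution in $C^\infty[0,1]$. In other words, $\psi^T$ is mode stable.
\end{Theorem}

The proof works directly with Bizo\'n's recurrence. Given $\lambda\in\CC$, define $a_n$ by
$a_{-1}=0$, $a_0=1$ and, for $n\geq0$,
\begin{equation}\label{eq:rec}
4(n+1)(2n+5)\,a_{n+1}=\big[12n^2+(8\lambda+20)n+(\lambda-1)(\lambda+9)\big]a_n
-(\lambda+2n-3)(\lambda+2n+3)\,a_{n-1}.
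\end{equation}
Theorem \ref{thm:main} follows at once from the next two statements, whose conclusions
are incompatible.

\begin{Theorem}\label{thm:decay}
If $\lambda$ is an eigenvalue, then $2^na_n\to0$ as $n\to\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:growth}
If $\Re\lambda\geq0$ and $\lambda\neq1$, then $2^n|a_n|$ is positive and nondecreasing
for $n\geq10$.
\end{Theorem}

Theorem \ref{thm:decay} is essentially the reduction of \cite{Biz05}, and we include a full
proof. For Theorem \ref{thm:growth} we confine a function of $a_{n+1}/a_n$ to a disc by
induction. This general strategy is classical for continued fractions \cite{LorWaa92} and is
also that of \cite{CosDonXia16,CosDonGloHua16,CosDonGlo17}. The new ingredient is the choice
of the function, made in Eq.~\eqref{eq:z}. With it the inductive step becomes the elementary
Lemma \ref{lem:ineq}, and the eigenvalue $1$ does not have to be removed. The only outside
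input is the textbook theory of linear ODEs in the complex plane.

\section{Proof of Theorem \ref{thm:decay}}

\subsection{Preparatory remarks}
We use Frobenius' theorem in the following form, see e.g.~\cite[Chapter 4]{Tes12}.
Suppose that $\xi p(\xi)$ and $\xi^2q(\xi)$ are holomorphic at $\xi=0$, with values $p_0$ and
$q_0$ there. The \emph{indices} are the roots $s_1,s_2$ of $s(s-1)+p_0s+q_0$, ordered so that
$\Re s_1\geq\Re s_2$. Then, in a slit neighborhood of $0$, the equation $y''+py'+qy=0$ has a
fundamental system
\[ y_1=\xi^{s_1}\phi_1(\xi),\qquad y_2=\xi^{s_2}\phi_2(\xi)+c\,y_1\log\xi . \]
Here $\phi_1,\phi_2$ are holomorphic at $0$ with $\phi_1(0)=\phi_2(0)=1$, and the constant $c$
vanishes if $s_1-s_2\notin\ZZ$.

Let $u\in C^\infty[0,1]$ be a nontrivial solution of Eq.~\eqref{eq:spec}. As in \cite{Biz05},
up to normalization, we set
\begin{equation}\label{eq:subst}
x=\frac{2\rho^2}{1+\rho^2},\qquad u(\rho)=x^{1/2}(2-x)^{\lambda/2}h(x).
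\end{equation}
Then $h\in C^\infty(0,1]$ and $h(x)=O(x^{-1/2})$ as $x\to0+$. By the computation in
\S\ref{sec:app},
\begin{equation}\label{eq:heun}
x(1-x)(2-x)h''+\big[5-(2\lambda+8)x+(\lambda+3)x^2\big]h'
-\tfrac14(\lambda-1)\big[\lambda+9-(\lambda+5)x\big]h=0 .
\end{equation}
After division by $x(1-x)(2-x)$, the coefficient of $h$ has at most simple poles and the
coefficient of $h'$ is $\frac{5}{2x}+\frac{\lambda}{x-1}+\frac{1}{2(x-2)}$. So the finite
singular points are $0$, $1$ and $2$, with indices $\{0,-\frac32\}$, $\{0,1-\lambda\}$ and
$\{0,\frac12\}$, respectively.

\subsection{Decay of the Taylor coefficients}
At $x=0$, the bound $h=O(x^{-1/2})$ excludes the index $-\frac32$. Thus $h$ is holomorphic
at $0$ with $h(0)\neq0$, and we normalize $h(0)=1$.

At $x=1$, put $\xi=1-x$. If $\lambda\notin\ZZ$, then $h$ is a holomorphic function plus a
multiple of $\xi^{1-\lambda}\phi(\xi)$, where $\phi$ is holomorphic and $\phi(0)=1$. If
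$\lambda\in\ZZ$, then $h$ is a meromorphic function plus a multiple of
$\xi^j\phi(\xi)\log\xi$, where $j=\max\{0,1-\lambda\}$. Smoothness of $h$ up to $\xi=0$ rules
out the noninteger power, the pole and the logarithm. Thus $h$ is holomorphic at $1$ as well.

Solutions of Eq.~\eqref{eq:heun} continue analytically along all paths that avoid $0,1,2$,
and $h$ is unchanged by the loops around $0$ and $1$. Hence $h$ extends holomorphically to
$\CC\setminus[2,\infty)$. It is bounded near $x=2$, because the indices there are $0$ and
$\frac12$. Therefore $h$ is holomorphic and bounded on the disc $|x|<2$.

Comparing the coefficients of $x^n$ in Eq.~\eqref{eq:heun} gives Eq.~\eqref{eq:rec}, so
$h(x)=\sum_{n\geq0}a_nx^n$. Parseval's identity on the circles $|x|=R$, $R\to2-$, now yields
\[ \sum_{n\geq0}4^n|a_n|^2\leq\sup_{|x|<2}|h(x)|^2<\infty . \]
In particular, $2^na_n\to0$. \qed

\section{Proof of Theorem \ref{thm:growth}}

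\subsection{An inequality}

\begin{Lemma}\label{lem:ineq}
Let $n\geq0$, $\Re\lambda\geq0$ and $|z|\leq2n$. Then
\[ |\lambda+2n+5|\,|\lambda-1+z|\leq|\lambda+2n+1|\,|\lambda+4n+9+z| . \]
\end{Lemma}

\begin{proof}
Write $\sigma=\Re\lambda$, $A=\lambda+2n+1$ and $B=\lambda-1+z$. Since $\sigma\geq0$,
\[ |B|^2\leq(|\lambda|+2n+1)^2\leq2\big(|\lambda|^2+(2n+1)^2\big)\leq2|A|^2 . \]
Since $\Re B\geq\sigma-2n-1$,
\[ |B+4n+10|^2-|B|^2=(8n+20)(\Re B+2n+5)\geq(8n+20)(\sigma+4)\geq16(\sigma+2n+3). \]
Finally, $|A+4|^2=|A|^2+8(\sigma+2n+3)$. Together these give
\[ |A+4|^2|B|^2\leq|A|^2\big(|B|^2+16(\sigma+2n+3)\big)\leq|A|^2|B+4n+10|^2 , \]
which is the assertion.
\end{proof}

\subsection{The induction}
Let $\Re\lambda\geq0$ and $\lambda\neq1$, so that $\lambda+2n-1\neq0$ for every integer
$n\geq0$. The coefficient of $a_n$ in Eq.~\eqref{eq:rec} equals
$(\lambda+2n-1)(\lambda+4n+9)+2n(\lambda+2n+3)$. The recurrence can therefore be regrouped as
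\begin{equation}\label{eq:rec2}
4(n+1)(2n+5)\,a_{n+1}=(\lambda+2n-1)(\lambda+4n+9)\,a_n
+(\lambda+2n+3)\big[2n\,a_n-(\lambda+2n-3)\,a_{n-1}\big].
\end{equation}
We claim that for every $n\geq0$ we have $a_n\neq0$ and
\begin{equation}\label{eq:z}
4(n+1)(2n+5)\,a_{n+1}=(\lambda+2n-1)(\lambda+4n+9+z_n)\,a_n
\qquad\text{for some }z_n\in\CC\text{ with }|z_n|\leq2n .
\end{equation}

For $n=0$ this holds with $z_0=0$. Suppose it holds for $n$. Then
\begin{equation}\label{eq:re}
\Re(\lambda+4n+9+z_n)\geq2n+9>0,
\end{equation}
so $a_{n+1}\neq0$. Solving Eq.~\eqref{eq:z} for $(\lambda+2n-1)a_n$, we find
\[ 2(n+1)\,a_{n+1}-(\lambda+2n-1)\,a_n
=2(n+1)\left[1-\frac{4n+10}{\lambda+4n+9+z_n}\right]a_{n+1}
=2(n+1)\,\frac{\lambda-1+z_n}{\lambda+4n+9+z_n}\,a_{n+1}. \]
The left-hand side is the square bracket in Eq.~\eqref{eq:rec2} with $n+1$ in place of $n$.
Inserting it there gives the identity in \eqref{eq:z} for $n+1$, with
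\[ z_{n+1}=2(n+1)\,\frac{(\lambda+2n+5)(\lambda-1+z_n)}{(\lambda+2n+1)(\lambda+4n+9+z_n)} . \]
By Lemma \ref{lem:ineq}, $|z_{n+1}|\leq2(n+1)$. This proves the claim.

For $n\geq10$, it follows from \eqref{eq:z} and \eqref{eq:re} that
\[ \frac{2|a_{n+1}|}{|a_n|}\geq\frac{(2n-1)(2n+9)}{(2n+2)(2n+5)}
=1+\frac{2n-19}{(2n+2)(2n+5)}>1 . \]
This proves Theorem \ref{thm:growth}, and with it Theorem \ref{thm:main}. \qed

\medskip
\noindent{\bf Remark.} For $\lambda=1$, Eq.~\eqref{eq:rec} gives $a_n=0$ for all $n\geq1$.
Then $h=1$ and $u=\sqrt{x(2-x)}=2\rho/(1+\rho^2)$. So the multiples of the symmetry mode are
the only smooth solutions of Eq.~\eqref{eq:spec} for $\lambda=1$.

\section{Appendix}

\subsection{Derivation of Eq.~\eqref{eq:heun}}\label{sec:app}
Let $\theta=\rho\frac{d}{d\rho}$. Multiplied by $-\rho^2$, Eq.~\eqref{eq:spec} reads
\[ (1-\rho^2)(\theta^2+\theta)u-2\lambda\rho^2\theta u-\big[\lambda(\lambda+1)\rho^2+V\big]u=0 . \]
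In the variable $x$ of \eqref{eq:subst} we have $\rho^2=\frac{x}{2-x}$,
$\theta=x(2-x)\frac{d}{dx}$ and $V=2-8x+4x^2$. We multiply by $\frac{2-x}{2}$ and write
$k=\frac{\lambda+1}{2}$ to get
\begin{equation}\label{eq:theta}
(1-x)\theta^2u+(1-2kx)\theta u-\big[k(2k-1)x+2-9x+8x^2-2x^3\big]u=0 .
\end{equation}
The factor $m=x^{1/2}(2-x)^{\lambda/2}$ satisfies $\theta m=(1-kx)m$. Hence, for $u=mh$,
\begin{align*}
m^{-1}\theta u&=x(2-x)h'+(1-kx)h,\\
m^{-1}\theta^2u&=x^2(2-x)^2h''+2x(2-x)\big[2-(k+1)x\big]h'+\big[1-4kx+k(k+1)x^2\big]h .
\end{align*}
We insert this into Eq.~\eqref{eq:theta} and divide by $m$. The coefficient of $h''$ is then
$x^2(1-x)(2-x)^2$, the coefficient of $h'$ is $x(2-x)[5-(4k+6)x+(2k+2)x^2]$, and the
coefficient of $h$ is
\[ -(2k^2+6k-8)x+(3k^2+5k-8)x^2-(k^2+k-2)x^3=-(k-1)\,x(2-x)\big[k+4-(k+2)x\big]. \]
Cancelling $x(2-x)$ gives Eq.~\eqref{eq:heun}.

\end{document}
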